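\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Om{\Omega}
\def\R{\mathbf R}
\def\E{\mathcal E_k}
\def\W{\mathbf W}
\def\vcap{\operatorname{cap}_{1,2k}}
\def\Rcap{\operatorname{Cap}_{\alpha,p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Hessian Sobolev inequality]{A short proof of the Hessian Sobolev and trace inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hessian Sobolev inequality of X.-J. Wang, and its extension to general measures due to Verbitsky, are deduced from the classical inequalities for the first order Sobolev space $W^{1,2k}$. The proof consists of one Perron envelope and $k$ integrations by parts. It uses no flow, no potential estimate, and no existence or regularity theorem for Hessian equations, and it applies to arbitrary bounded open sets. A separate elementary argument covers Riesz capacities and entire functions that are not assumed to decay.
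\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

For a $C^2$-function $u$ on an open set $\Om\subset\R^n$, denote by $F_j[u]$ the $j$-th elementary symmetric function of the eigenvalues of $D^2u$. One says that $u$ is $k$-convex if $F_1[u],\dots,F_k[u]\ge0$. Throughout the paper $1\le k<\frac n2$, and
\[
\E[u]=\int_\Om|u|\,F_k[u]\,dx .
\]

X.-J. Wang \cite{W1} proved that a $k$-convex function vanishing on the boundary of a smooth bounded $(k-1)$-convex domain satisfies
\begin{equation}\label{sob}
\|u\|_{L^{q^*}(\Om)}\le C\,\E[u]^{\frac1{k+1}},\qquad q^*=\frac{n(k+1)}{n-2k}.
\end{equation}
The main result of Verbitsky \cite[Theorems 4.1 and 4.4]{V} is an elliptic proof of \eqref{sob} and of the more general trace inequality
\begin{equation}\label{trace}
\|u\|_{L^q(\Om,\,d\omega)}\le C\,\varkappa(\omega)^{\frac1q}\,\E[u]^{\frac1{k+1}},
\qquad
\varkappa(\omega)=\sup_B\frac{\omega(B\cap\Om)}{|B|^{(1-\frac{2k}n)\frac q{k+1}}} .
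\end{equation}
Here $q>k+1$, $\omega$ is a positive Borel measure, and $B$ runs over all balls.

Both proofs rest on a substantial theory. Wang's needs long time existence and a priori estimates for a parabolic Hessian equation; see also \cite{W2}, and \cite{HK} for a recent weighted version. Verbitsky's combines a nonlinear Schwarz inequality with the solvability of the Dirichlet problem \cite{CNS} and the Wolff potential estimates of Labutin \cite{L} and Phuc and Verbitsky \cite{PV}. These in turn use the interior gradient estimate \cite{T} and the theory of Hessian measures \cite{TW}. Xiao and Zhang \cite{XZ} gave equivalent isocapacitary forms of such inequalities, taking the Hessian Sobolev inequality as known.

We avoid this theory by comparing $F_k$ with the ordinary variational capacity of a compact set $E\subset\R^n$,
\[
\vcap(E)=\inf\Big\{\int_{\R^n}|Df|^{2k}dx:\ f\in\operatorname{Lip}_c(\R^n),\ f\ge1\text{ on }E\Big\}.
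\]
In Sec.~\ref{sec-cap} we show that, for $k$-convex $u$ with zero boundary values,
\begin{equation}\label{key}
\vcap(\{u\le-1\})\le2^{k-1}\int_\Om F_k[u]\,dx .
\end{equation}
On $\R^n$, repeated integration by parts turns $F_k[u]$ into $|Du|^{2k}$, and $k$-convexity gives every remainder the right sign. On a domain the boundary terms have the wrong sign, so we first replace $u$ by an entire $k$-convex minorant.

In Sec.~\ref{sec-bdd} we apply \eqref{key} to the sublevel sets of $u$. This reduces \eqref{sob} to Sobolev's inequality for $W^{1,2k}$, and \eqref{trace} to D.~R. Adams's trace inequality for the same space. The proof of the main result ends there. It requires nothing of $\partial\Om$, and its constants do not depend on $\Om$.

Sec.~\ref{sec-entire} is a supplement on two further results of \cite{V}: the trace inequality on $\R^n$ under the sole normalization $\sup u=0$, and the Riesz capacity condition for $q=k+1$. For these we do use Labutin's upper estimate, and we include a short proof of it.

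The devices we use have precedents. Passing to a minorant on a larger set without increasing the mass is the subextension method of pluripotential theory \cite{CZ}. Proving $C^{1,1}$ regularity of an envelope from its symmetries goes back to Bedford and Taylor \cite{BT}. Recursions that pair Newton tensors with powers of the gradient were used by Gonz\'alez \cite{Go} and Ou \cite{O} to study singular sets and Liouville theorems. The passage from capacities of level sets to norms is Maz'ya's \cite{M}; for Hessian capacities it appears in \cite{XZ}. A comparison of the type \eqref{key}, with an unspecified constant, can also be extracted from \cite{PV} and \cite[Sec.~5.5]{AH}. What is new here, to our knowledge, is its direct proof and its use as the source of \eqref{sob} and \eqref{trace}.

\section{Newton tensors and $k$-convex functions}\label{sec-prelim}

For a symmetric $n\times n$ matrix $A$, let $S_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, with $S_0=1$. Put
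\[
\Gamma_k=\{A:\ S_1(A),\dots,S_k(A)\ge0\}.
\]
The Newton tensors $T_j=\partial S_{j+1}/\partial A$ satisfy
\begin{equation}\label{newton}
T_0=I,\qquad AT_{j-1}=S_jI-T_j,\qquad \tr(AT_{j-1})=jS_j .
\end{equation}
We recall the following standard algebraic facts (see \cite{G}, \cite{R}, \cite[Sec.~2]{W2}). The set $\Gamma_k$ is a closed convex cone containing all nonnegative matrices. If $A\in\Gamma_k$, then $T_j(A)\ge0$ for $j<k$, and $A$ is an interior point of $\Gamma_k$ whenever $S_k(A)>0$. For smooth $v$, the rows of $T_j(D^2v)$ are divergence free.

By mollification, the last fact holds in the sense of distributions if $v\in C^{1,1}$. Hence, for such $v$ and locally Lipschitz $g$,
\begin{equation}\label{div}
\dv\big(g\,T_{j-1}Dv\big)=\langle T_{j-1}Dv,Dg\rangle+j\,g\,F_j[v],
\end{equation}
where $T_{j-1}=T_{j-1}(D^2v)$ and $F_j[v]=S_j(D^2v)$ are defined almost everywhere.

An upper semicontinuous function $v$ is called $k$-convex if $D^2\varphi(x)\in\Gamma_k$ whenever $\varphi\in C^2$ touches $v$ from above at $x$. The cone $\Gamma_k$ is an intersection of half-spaces $\{\tr(BA)\ge0\}$ with $B$ positive definite. So $k$-convexity just means subharmonicity for each of the corresponding constant coefficient operators $\tr(BD^2)$. It is therefore a local property, preserved by translations, convex combinations, mollification, maxima, and upper semicontinuous regularization of locally bounded suprema. A function $v\in C^{1,1}$ is $k$-convex exactly when $D^2v\in\Gamma_k$ a.e.

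For a bounded open set $\Om$, we write $\Phi^k_0(\Om)$ for the class of $k$-convex functions $u\in C^2(\Om)\cap C(\overline\Om)$ with $u=0$ on $\partial\Om$. Such functions are subharmonic, so $u\le0$.

We need one family of examples. Let $\gamma=\frac nk-2>0$, and for $a,R>0$ set
\begin{equation}\label{hR}
h_R(x)=-a\int_{|x|}^\infty r\,\max(r,R)^{-n/k}\,dr .
\end{equation}
This negative $C^{1,1}$-function increases with $R$, and equals $-\frac a\gamma|x|^{-\gamma}$ for $|x|\ge R$. Its Hessian is $aR^{-n/k}I$ in $B_R$. Outside $B_R$ it is $a|x|^{-n/k}(I-\frac nk\,e\otimes e)$, where $e=x/|x|$. Since $S_j(I-\frac nk\,e\otimes e)=\binom nj(1-\frac jk)$, the function $h_R$ is $k$-convex, $F_k[h_R]=0$ outside $B_R$, and
\begin{equation}\label{hR-energy}
\int_{\R^n}|h_R|\,F_k[h_R]\,dx=C(n,k)\,a^{k+1}R^{-\gamma}.
\end{equation}

\section{Hessian mass and the variational capacity}\label{sec-cap}

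This section contains the whole nonlinear part of the proof of \eqref{sob} and \eqref{trace}. The first lemma removes the boundary.

\begin{lemma}\label{lem-ext}
Let $u\in\Phi^k_0(\Om)$ and $\epsilon>0$. There is a negative $k$-convex function $v\in C^{1,1}(\R^n)$, equal to a multiple of $|x|^{-\gamma}$ for large $|x|$, such that $v\le u$ in $\Om$ and
\begin{equation}\label{ext}
\int_{\R^n}\min(1,k|v|)\,F_k[v]\,dx\le\int_\Om F_k[u]\,dx+\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a$ in \eqref{hR} so large that $h_1\le u$ in $\Om$. For $R\ge1$, let $\psi=\min(u,h_R)$ in $\Om$ and $\psi=h_R$ elsewhere. The set $\{u\le h_R\}$ is compact in $\Om$. Hence, for some $N$, the function $\psi-N|x|^2$ is locally a minimum of concave functions, and so it is concave on $\R^n$.

Let $v$ be the supremum of all $k$-convex minorants of $\psi$ on $\R^n$. Its upper semicontinuous regularization is again such a minorant, so $v$ is $k$-convex. Since $h_1\le v\le\psi\le h_R$, we have $v<0$, $v\le u$ in $\Om$, and $v=-\frac a\gamma|x|^{-\gamma}$ for $|x|\ge R$.

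For each $z\in\R^n$ we have
\[
\tfrac12\big(v(x+z)+v(x-z)\big)-N|z|^2\le v(x),
\]
because the left-hand side is a $k$-convex minorant of $\psi$. The mollifications of $v$ therefore have Hessians at most $2NI$, and they have nonnegative Laplacians. Thus their Hessians are uniformly bounded, and $v\in C^{1,1}(\R^n)$.

Next, $F_k[v]=0$ a.e.\ on $\{v<\psi\}$. Otherwise there is a point $x_0$ of this set where $v$ has a second order Taylor polynomial $P$ with $D^2P$ in the interior of $\Gamma_k$. For a small fixed $\tau>0$, the polynomials
\[
P_r=P+\tau\big(\tfrac12r^2-|x-x_0|^2\big)
\]
are $k$-convex. If $r$ is small, then $P_r<\psi$ in $B_r(x_0)$ and $P_r<v$ on $\partial B_r(x_0)$. Replacing $v$ by $\max(v,P_r)$ in this ball gives a $k$-convex minorant of $\psi$ that exceeds $v$ at $x_0$, a contradiction.

Finally, $D^2v=D^2u$ a.e.\ on $\{v=u\}$, and $D^2v=D^2h_R$ a.e.\ on $\{v=h_R\}$. These two sets cover $\{v=\psi\}$. So the left-hand side of \eqref{ext} is at most
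\[
\int_\Om F_k[u]\,dx+k\int_{\R^n}|h_R|\,F_k[h_R]\,dx .
\]
By \eqref{hR-energy}, the last term is less than $\epsilon$ for large $R$.
\end{proof}

The second lemma is the integration by parts.

\begin{lemma}\label{lem-grad}
Let $v\in C^{1,1}(\R^n)$ be negative, $k$-convex, and equal to a multiple of $|x|^{-\gamma}$ for large $|x|$. Then
\begin{equation}\label{grad}
\int_{\{v>-1\}}|Dv|^{2k}dx\le2^{k-1}\int_{\R^n}\min(1,k|v|)\,F_k[v]\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=\max(1+v,0)$ and
\[
g_j=\chi_{\{v>-1\}}\,\zeta^j\,|Dv|^{2(k-1-j)}\langle T_jDv,Dv\rangle,\qquad0\le j\le k-1 .
\]
The left-hand side of \eqref{grad} is $\int g_0$. By \eqref{newton},
\[
\big\langle T_{j-1}Dv,\,D|Dv|^2\big\rangle=2F_j[v]\,|Dv|^2-2\langle T_jDv,Dv\rangle .
\]
Hence \eqref{div} gives, for $1\le j\le k-1$ and $m=k-j$,
\begin{align}
\dv\big(\zeta^j|Dv|^{2m}\,T_{j-1}Dv\big)&=j\,g_{j-1}-2m\,g_j+(j+2m)\,\zeta^j|Dv|^{2m}F_j[v],\label{id1}\\
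\dv\big((\zeta^k-1)\,T_{k-1}Dv\big)&=k\,g_{k-1}-k\,(1-\zeta^k)\,F_k[v].\label{id2}
\end{align}
At infinity $1-\zeta^k=O(|x|^{-\gamma})$, $Dv=O(|x|^{1-n/k})$ and $D^2v=O(|x|^{-n/k})$. So the vector fields on the left are $O(|x|^{1-n-\gamma})$, and each term on the right is $O(|x|^{-n-\gamma})$. Both right-hand sides therefore have integral zero over $\R^n$.

Since $F_j[v]\ge0$, \eqref{id1} yields $j\int g_{j-1}\le2(k-j)\int g_j$. Chaining these inequalities and then using \eqref{id2}, we get
\[
\int g_0\le2^{k-1}\int g_{k-1}=2^{k-1}\int(1-\zeta^k)\,F_k[v].
\]
It remains to note that $1-\zeta^k\le\min(1,k|v|)$.
\end{proof}

\begin{theorem}\label{thm-key}
Let $\Om\subset\R^n$ be a bounded open set. Then \eqref{key} holds for every $u\in\Phi_0^k(\Om)$.
\end{theorem}

\begin{proof}
Take $v$ from Lemma~\ref{lem-ext}, and let $f=\min(1,-v)$. Then $f=1$ on $\{u\le-1\}$, and $f\to0$ at infinity. By \eqref{grad} and \eqref{ext},
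\[
\int_{\R^n}|Df|^{2k}dx\le2^{k-1}\Big(\int_\Om F_k[u]\,dx+\epsilon\Big).
\]
Test the capacity with the compactly supported function $(f-\epsilon)_+/(1-\epsilon)$, and let $\epsilon\to0$.
\end{proof}

\section{Sobolev and trace inequalities on bounded open sets}\label{sec-bdd}

We now prove the main result. Let $I_\alpha=(-\Delta)^{-\alpha/2}$ be the Riesz potential. For general measures we need the following linear theorem of D.~R. Adams \cite[Sec.~7.2]{AH}. If $1<p<s<\infty$, $0<\alpha p<n$, and $\omega(B)\le\varkappa\,|B|^{(1-\frac{\alpha p}n)\frac sp}$ for all balls $B$, then
\begin{equation}\label{adams}
\|I_\alpha g\|_{L^s(d\omega)}\le C(n,\alpha,p,s)\,\varkappa^{1/s}\,\|g\|_{L^p(\R^n)} .
\end{equation}

\begin{theorem}\label{thm-main}
Let $1\le k<\frac n2$, let $\Om\subset\R^n$ be any bounded open set, and let $u\in\Phi^k_0(\Om)$. Then \eqref{sob} holds with $C=C(n,k)$. If $q>k+1$ and $\omega$ is a positive Borel measure on $\Om$ with $\varkappa(\omega)<\infty$, then \eqref{trace} holds with $C=C(n,k,q)$.
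\end{theorem}

\begin{remark}
For $0<q<q^*$, H\"older's inequality gives the $L^q$ version of \eqref{sob} with the constant $C(n,k)\,|\Om|^{1/q-1/q^*}$. Scaling shows that a dependence on $\Om$ is unavoidable in this range.
\end{remark}

\begin{proof}
We first check that, for all compact $E\subset\Om$,
\begin{equation}\label{isocap}
\omega(E)^{\frac{k+1}q}\le c\,\vcap(E),\qquad c=C(n,k,q)\,\varkappa(\omega)^{\frac{k+1}q}.
\end{equation}
Let $s=\frac{2kq}{k+1}$. Then \eqref{isocap} follows at once from
\[
\|f\|_{L^s(d\omega)}\le C\,\varkappa(\omega)^{1/s}\,\|Df\|_{L^{2k}(\R^n)},\qquad f\in\operatorname{Lip}_c(\R^n).
\]
For $d\omega=dx$ and $q=q^*$ we have $s=\frac{2kn}{n-2k}$, and this is the classical Sobolev inequality. In general it is \eqref{adams} with $\alpha=1$ and $p=2k$, since $|f|\le C\,I_1|Df|$.

For $t>0$, Theorem~\ref{thm-key} applied to $(u+t)/t$ on the open set $\{u<-t\}$ gives
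\begin{equation}\label{level}
t^k\,\vcap(\{|u|\ge2t\})\le2^{k-1}\int_{\{|u|>t\}}F_k[u]\,dx .
\end{equation}
Write $|u|^{k+1}=(k+1)2^{k+1}\int_0^\infty\chi_{\{|u|\ge2t\}}\,t^k\,dt$. Minkowski's inequality in $L^{q/(k+1)}(d\omega)$, followed by \eqref{isocap} and \eqref{level}, yields
\begin{equation}\label{mink}
\begin{aligned}
\|u\|_{L^q(d\omega)}^{k+1}
&\le(k+1)\,2^{k+1}\int_0^\infty\omega(\{|u|\ge2t\})^{\frac{k+1}q}\,t^k\,dt\\
&\le(k+1)\,4^kc\int_0^\infty\!\!\int_{\{|u|>t\}}F_k[u]\,dx\,dt=(k+1)\,4^kc\;\E[u].
\end{aligned}
\end{equation}
This proves \eqref{sob} and \eqref{trace}.
\end{proof}

\begin{remark}
The proof only uses that the sets $\{u<-t\}$ are bounded. It thus applies unchanged to $k$-convex $u\in C^2(\R^n)$ that tend to $0$ at infinity.

The computation \eqref{mink} is also valid for $q=k+1$, provided $\omega(E)\le c\,\vcap(E)$. By the Fefferman--Phong inequality for $W^{1,2k}$ \cite{CF}, this is the case if $d\omega=w\,dx$ and $\int_{B_r\cap\Om}w^{1+\epsilon}dx\le C\,r^{n-2k(1+\epsilon)}$ for some $\epsilon>0$ and all balls $B_r$. This recovers \cite[Corollary 4.7]{V}.
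\end{remark}

\section{Trace inequalities on $\R^n$ and Riesz capacities}\label{sec-entire}

Nothing in this section is needed for Theorem~\ref{thm-main}. Let $\alpha=\frac{2k}{k+1}$ and $p=k+1$. The Riesz capacity and the Wolff potential are
\begin{gather*}
\Rcap(E)=\inf\big\{\|g\|_{L^p}^p:\ g\ge0,\ I_\alpha g\ge1\text{ on }E\big\},\\
\W^R\mu(x)=\int_0^R\Big[\frac{\mu(B_r(x))}{r^{n-2k}}\Big]^{\frac1k}\frac{dr}r,\qquad \W=\W^\infty .
\end{gather*}
They are linked by the classical weak type estimate
\begin{equation}\label{weak}
\Rcap(E)\le C\,t^{-k}\mu(\R^n)\qquad\text{for compact }E\subset\{\W\mu>t\}.
\end{equation}
See \cite[Proposition 6.3.12]{AH}. The version for $\W^1$ and the Bessel capacity given there implies \eqref{weak} by dilation.

The next theorem contains Theorems 4.6 and 5.1 of \cite{V} for $k<\frac n2$. (In the former, the second index of the capacity is printed as $2k$. We read it as $k+1$, the exponent used in its proof.)

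\begin{theorem}\label{thm-riesz}
Suppose that either $\Om$ is bounded and $u\in\Phi^k_0(\Om)$, or $\Om=\R^n$ and $u\in C^2(\R^n)$ is $k$-convex with $\sup u=0$. Let $q\ge k+1$, and let $\omega(E)^{\frac{k+1}q}\le c\,\Rcap(E)$ for all compact $E\subset\Om$. Then
\[
\|u\|_{L^q(\Om,\,d\omega)}^{k+1}\le C(n,k)\,c\;\E[u].
\]
In particular, \eqref{trace} holds on $\R^n$ for $q>k+1$, with $C=C(n,k,q)$. Conversely, such an inequality can hold on $\R^n$ for all $u$ only if $\varkappa(\omega)<\infty$.
\end{theorem}

Lemma~\ref{lem-grad} will be replaced by the following estimate of Labutin \cite{L}.

\begin{lemma}\label{lem-wolff}
Let $u\in C^{1,1}_{\rm loc}(\R^n)$ be $k$-convex with $\sup u=0$, and let $d\mu=F_k[u]\,dx$. There is $C_1=C_1(n,k)\ge1$ such that
\[
|u(x)|\le C_1\inf_{B_R(x)}|u|+C_1\W^R\mu(x),\qquad x\in\R^n,\ R>0 .
\]
\end{lemma}

The proof uses the two-point method of Ishii and Lions \cite{IL}. We take the reflection, and the following matrix fact, from the proof of a Lipschitz estimate for solutions of $F_k[u]=0$ by Liu, Ma and Zang \cite[Sec.~2.2]{LMZ}, who build on \cite{T}. Applying them to a sup-convolution spares us from solving any equation. The fact is that
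\begin{equation}\label{matrix}
A\in\Gamma_k,\ \ |e|=1,\ \ Ae=\lambda e,\ \ \lambda\le-b<0
\quad\Longrightarrow\quad A+b\big(e\otimes e-\tfrac1nI\big)\in\Gamma_k .
\end{equation}
To see this, let $0<\epsilon<b/n$ and $A_t=A+\epsilon I+t(e\otimes e-\frac1nI)$ for $0\le t\le b$. Then $A_te=\lambda_te$ with $\lambda_t<0$. As long as $A_t\in\Gamma_k$, \eqref{newton} gives (with $T_{-1}=0$)
\[
\frac d{dt}S_k(A_t)=\langle T_{k-1}e,e\rangle-\frac1n\tr T_{k-1}
=\frac{k-1}nS_{k-1}-\lambda_t\langle T_{k-2}e,e\rangle\ge0 .
\]
Since $S_k(A_0)>0$, the path never reaches $\partial\Gamma_k$. Letting $\epsilon\to0$ proves \eqref{matrix}.

\begin{proof}[Proof of Lemma~\ref{lem-wolff}]
We estimate $u(0)$. Put $M(r)=\max_{\overline B_r}u$ and $\delta(r)=M(3r)-M(r)$. The mean value inequality on the ball of radius $2r$ about a point where $M(r)$ is attained shows that
\begin{equation}\label{mean}
\int_{B_r}(\ell-u)\,dx\le|B_{2r}|\,\big(\ell-M(r)\big)\qquad\text{if }\ell\ge M(3r).
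\end{equation}
We claim that, for some $\rho=\rho(n)\in(0,\frac13]$,
\begin{equation}\label{decay}
\delta(\rho r)\le\tfrac12\,\delta(r)+C\big[r^{2k-n}\mu(B_r)\big]^{1/k},\qquad r>0 .
\end{equation}
This implies the lemma. Indeed, $\int_s^\infty\delta(r)\frac{dr}r=\int_s^{3s}|M(r)|\frac{dr}r$ is at most $|M(s)|\log3$, and it tends to $|u(0)|\log3$ as $s\to0$. Integrating \eqref{decay} over $(0,R)$ against $dr/r$ therefore gives
\[
|u(0)|-|M(\rho R)|\le\tfrac12|u(0)|+C\,\W^R\mu(0).
\]
Moreover $|M(\rho R)|\le(2/\rho)^n|M(R)|$, by \eqref{mean} with $\ell=0$.

To prove \eqref{decay} we may rescale, mollify, and add a constant. So let $r=1$, $u\in C^\infty$ and $M(3)=0$. For $K>0$ and $x\in B_1$, set
\[
\eta=1-|x|^2,\qquad L=K\eta^{-n-\frac12},\qquad
w(x)=\max_{y\in\overline B_1}\big[u(y)-L(x)\,|x-y|^{1/2}\big].
\]
Then $w$ is continuous and $w\ge u$. Also $w=u$ near $\partial B_1$, because $u$ is Lipschitz and $L\to\infty$ there. Extend $w$ by $u$ outside $B_1$.

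Let $\theta=\theta(n)\in(0,\frac12)$ be a small constant, fixed below. By \eqref{mean}, the ball $B_{\theta\eta/4}(x)$ contains a point where $|u|\le C(\theta\eta)^{-n}\delta(1)$. Assume that $K>C_0\,\delta(1)$, with $C_0=C_0(n,\theta)$ large. Using this point as $y$, we find $w(x)\ge-L(x)(\theta\eta)^{1/2}$. Since $u\le0$ in $\overline B_1$, every maximizer $y$ then satisfies $|x-y|\le\theta\eta(x)$. In particular $y\in B_1$.

Suppose that $\varphi\in C^2$ touches $w$ from above at $x$. If $w(x)=u(x)$, then $\varphi$ also touches $u$, and so $D^2\varphi(x)\in\Gamma_k$. If $w(x)>u(x)$, take a maximizer $y=x+de$ with $d>0$ and $|e|=1$, and put
\[
A=D^2u(y),\qquad Q=I-2e\otimes e,\qquad b=\tfrac14L(x)\,d^{-3/2}\ge\tfrac14K .
\]
The function $u(y')-L(x')|x'-y'|^{1/2}-\varphi(x')$ has a local maximum at $(x,y)$. Apply the second derivative test to the three variations
\[
(x,\,y+se),\qquad(x+\xi,\,y+\xi),\qquad(x+\xi,\,y+Q\xi),
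\]
along which $|x'-y'|$ equals $d+s$, $d$ and $d-2\langle\xi,e\rangle$, respectively. Since $d\,|DL|+d^2|D^2L|\le C(n)\,\theta L$ at $x$, we obtain
\[
\langle Ae,e\rangle\le-b,\qquad
D^2\varphi\ge A-C\theta b\,I,\qquad
D^2\varphi\ge QAQ+4b\,e\otimes e-C\theta b\,I ,
\]
with $C=C(n)$. Fix $\theta$ so that $C\theta\le\frac1{2n}$. The matrix $A'=\frac12(A+QAQ)$ lies in $\Gamma_k$, and $A'e=\langle Ae,e\rangle e$. Averaging the last two inequalities and using \eqref{matrix}, we get
\[
D^2\varphi(x)-\tfrac b{2n}I\ \ge\ A'+b\big(e\otimes e-\tfrac1nI\big)\in\Gamma_k .
\]
Thus $w$ is $k$-convex, and $w-\frac K{16n}|x|^2$ is $k$-convex in the open set $\{w>u\}$.

Suppose that $w>u$ throughout $B_\rho$. The mollifications of $w$ then satisfy $F_k[w_\epsilon]\ge(\frac K{8n})^k$ in $B_{\rho-\epsilon}$, because $S_k(B+sI)\ge s^k$ for $B\in\Gamma_k$ and $s\ge0$. They also satisfy $F_k[w_\epsilon]\ge0$ everywhere. Since $w_\epsilon=u_\epsilon$ near $\partial B_1$, \eqref{div} gives $\int_{B_1}F_k[w_\epsilon]=\int_{B_1}F_k[u_\epsilon]$. Letting $\epsilon\to0$, we conclude that $(\frac K{8n})^k|B_\rho|\le\mu(B_1)$.

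Consequently, whenever
\[
K>C_0\,\delta(1)+8n\big(\mu(B_1)/|B_\rho|\big)^{1/k},
\]
there is $x\in B_\rho$ with $w(x)=u(x)$. Then $u(y)\le u(x)+L(x)(4\rho)^{1/2}$ for all $y\in\overline B_{3\rho}$, so $\delta(\rho)\le C(n)K\rho^{1/2}$. Choosing $\rho$ with $C(n)C_0\,\rho^{1/2}\le\frac12$ gives \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-riesz}]
First let $u$ be as in Lemma~\ref{lem-wolff}, and let $\mu_t$ be the restriction of $\mu$ to $\{u<-t\}$. At a point $x$ of this set, apply the lemma with $R=\operatorname{dist}(x,\{u\ge-t\})$. We get $|u(x)|\le C_1t+C_1\W\mu_t(x)$. By \eqref{weak},
\begin{equation}\label{level2}
t^k\,\Rcap(E)\le C\int_{\{|u|>t\}}F_k[u]\,dx\qquad\text{for compact }E\subset\{|u|\ge3C_1t\}.
\end{equation}
For $\Om=\R^n$ we conclude as in \eqref{mink}, with \eqref{level2} in place of \eqref{level}.

For bounded $\Om$, apply \eqref{level2} with $t=1/(3C_1)$ to the function $v$ of Lemma~\ref{lem-ext}. By \eqref{ext}, this gives $\Rcap(\{u\le-1\})\le C\int_\Om F_k[u]\,dx$ for all $u\in\Phi_0^k(\Om)$. With this in place of \eqref{key}, the steps \eqref{level} and \eqref{mink} go through as before.

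If $q>k+1$, then \eqref{adams} with $s=q$ shows that the hypothesis on $\omega$ holds with $c=C\varkappa(\omega)^{(k+1)/q}$. This gives \eqref{trace} on $\R^n$.

For the converse, take $u(x)=-(1+|x-x_0|^2/r^2)^{-\gamma/2}$. Its Hessian at each point is a positive multiple of $I-\tau\,e\otimes e$ with $0\le\tau<\frac nk$, so $u$ is $k$-convex. Moreover $\E[u]=C(n,k)\,r^{n-2k}$, and $|u|\ge2^{-\gamma/2}$ on $B_r(x_0)$. Hence the trace inequality forces $\omega(B_r(x_0))\le C\,r^{(n-2k)q/(k+1)}$.
\end{proof}

\section{Remarks on the proofs}\label{sec-remarks}

The only facts about Hessian operators quoted above are the algebraic ones listed in Sec.~\ref{sec-prelim}. Beyond these and elementary properties of subharmonic and $C^{1,1}$-functions, the proof of \eqref{sob} uses only the classical Sobolev inequality. The proof of \eqref{trace} uses \eqref{adams} instead, as does the proof in \cite{V}. The operator $F_k$ is applied only to locally $C^{1,1}$-functions, so Hessian measures and their weak continuity never enter. The question of circularity discussed in \cite[Sec.~6]{V} therefore does not arise.

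In Sec.~\ref{sec-cap}, the assumption $k<\frac n2$ enters through $\gamma>0$. It makes both the energy \eqref{hR-energy} and the fluxes in Lemma~\ref{lem-grad} vanish in the limit. We have not treated the limiting case $k=\frac n2$. Like the argument of \cite{V}, ours does not give the best constant in \eqref{sob}, for which we refer to \cite{W1}.

\begin{thebibliography}{LMZ}

\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem[CZ]{CZ} U. Cegrell and A. Zeriahi, \emph{Subextension of plurisubharmonic functions with bounded Monge--Amp\`ere mass}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 305--308.

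\bibitem[CF]{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. \textbf{108} (1990), 407--409.

\bibitem[G]{G} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem[Go]{Go} M. d. M. Gonz\'alez, \emph{Singular sets of a class of locally conformally flat manifolds}, Duke Math. J. \textbf{129} (2005), 551--572.

\bibitem[HK]{HK} R. He and W. Ke, \emph{On the Hessian Hardy--Sobolev inequality and related variational problems}, arXiv:2505.03245.

\bibitem[IL]{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem[L]{L} D. A. Labutin, \emph{Potential estimates for a class of fully nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002), 1--49.

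\bibitem[LMZ]{LMZ} H. Liu, S. Ma and S. Zang, \emph{Gradient potential estimates for $k$-Hessian equations}, arXiv:2611.08184.

\bibitem[M]{M} V. Maz'ya, \emph{Sobolev Spaces, with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem[O]{O} Q. Ou, \emph{Nonexistence results for Hessian inequality}, Methods Appl. Anal. \textbf{17} (2010), 213--224.

\bibitem[PV]{PV} N. C. Phuc and I. E. Verbitsky, \emph{Quasilinear and Hessian equations of Lane--Emden type}, Ann. of Math. \textbf{168} (2008), 859--914.

\bibitem[R]{R} R. C. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem[T]{T} N. S. Trudinger, \emph{Weak solutions of Hessian equations}, Comm. Partial Differential Equations \textbf{22} (1997), 1251--1261.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. \textbf{150} (1999), 579--604.

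\bibitem[V]{V} I. E. Verbitsky, \emph{The Hessian Sobolev inequality and its extensions}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 6165--6179; arXiv:1505.05594.

\bibitem[W1]{W1} X.-J. Wang, \emph{A class of fully nonlinear elliptic equations and related functionals}, Indiana Univ. Math. J. \textbf{43} (1994), 25--54.

\bibitem[W2]{W2} X.-J. Wang, \emph{The $k$-Hessian equation}, in: Geometric Analysis and PDEs, Lecture Notes in Math. \textbf{1977}, Springer, 2009, 177--252.

\bibitem[XZ]{XZ} J. Xiao and N. Zhang, \emph{Isocapacity estimates for Hessian operators}, arXiv:1305.0721.

\end{thebibliography}

\end{document}
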